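\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\fe{\mathfrak{e}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Strong solutions with finite energy]
{On strong solutions of It\^o's equations with finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider uniformly nondegenerate It\^o equations with Borel drift $b$ and weakly differentiable diffusion $\sigma$. We prove that a solution is strong, and pathwise unique in its class, whenever $|b|^2$ and the square of a maximal function of $D\sigma$ are integrable along it. A small logarithmic divergence at the initial time is allowed. No norm of $b$ or $D\sigma$ has to be small, or even finite. This extends the strong solvability theorems for small Morrey and small form-bounded coefficients. We also show that the power $2$ cannot be lowered, which disproves a conjecture of Krylov in dimension three.
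\end{abstract}

\maketitle

\section{Introduction}

Fix $T\in(0,\infty)$ and integers $d_1\ge d\ge1$. We work on a probability space $(\Omega,\cF,P)$ with a complete right-continuous filtration $\{\cF_t\}$ and a $d_1$-dimensional $\{\cF_t\}$-Wiener process $w_t$. Take Borel functions $b$ and $\sigma=(\sigma^{ik})$ on $[0,T]\times\bR^d$, with values in $\bR^d$ and in the $d\times d_1$ matrices, and an $\cF_0$-measurable $x_0$ with $E|x_0|^2<\infty$. Our subject is the equation
\begin{equation}\label{sde}
x_t=x_0+\int_0^t\sigma(s,x_s)\,dw_s+\int_0^tb(s,x_s)\,ds,\qquad t\le T.
\end{equation}
A solution is \emph{strong} if it is adapted to the completed filtration generated by $x_0$ and $w$. A \emph{weak} solution is a solution on some probability space of the above kind.

For $d\geq3$ and time independent coefficients, Krylov \cite[Theorem 2.5]{K1} proved that \eqref{sde} has a strong solution from every point, unique among solutions obeying an occupation estimate. He assumes that scale invariant Morrey norms of $b$ and $D\sigma$ are small. The exponent is $q>d_0\vee(d/2+1)$ for $b$, with a certain $d_0\in(d/2,d)$, and $q_0>2$ for $D\sigma$. He conjectured \cite[Remark 2.6]{K1} that for the unit matrix $\sigma$ any $q>d/2$ is enough.

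Time dependent Morrey coefficients were treated later in \cite{K2,K3}. Kinzebulatov and Madou \cite{KM}, building on R\"ockner and Zhao \cite{RZ}, covered unit $\sigma$ and $b$ with a small form-bound, hence all $q>2$. Boutiah and Kinzebulatov \cite{BK} covered $b=0$ and $D\sigma$ with a small form-bound. The work closest to ours is that of Luo and Zhao \cite[Theorem 1.1]{LZ}, who construct a stochastic flow of strong solutions when both $b$ and $D\sigma$ have sufficiently small form-bounds. In all these theorems the singular part of the coefficients is small in a scale invariant sense.

We replace such hypotheses by a condition on the solution itself. It suffices that $|b|^2$ and the square of a maximal function of $D\sigma$ be integrable along it, up to a small multiple of $\log(1/s)$ near time zero (Theorem \ref{main}). This yields the strong solvability results of \cite{K1} and \cite{LZ}. For almost every starting point it also removes their smallness assumption (Theorem \ref{form}).

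Three examples with unit $\sigma$ show the scope of the results. First, for an arbitrary Borel $b$, every solution starting from a point and satisfying
$$
\int_0^T|b(t,x_t)|^2\,dt<\infty\quad\text{(a.s.)}
$$
is strong, and there is at most one such solution. Second, if $b\in L_2((0,T)\times\bR^d)$ and $\dv b=0$, then a strong solution exists for almost every starting point. Third, let $d\ge3$ and $|b(x)|\le\beta(x^3)$, where $x^3$ is the third coordinate. A strong solution exists if $\beta\in L_2(\bR)$, but may fail to exist if $\beta\in L_q(\bR)$ for all $q<2$. The last fact refutes Krylov's conjecture for $d=3$. Earlier examples with Markovian drift and no strong solution, due to Hess-Childs and Rowan \cite{HR} and to Luo and Zhao \cite{LZ}, depend on time.

The proof compares a solution with a copy of itself driven by a slightly different Wiener process. Such couplings go back to Tsirelson \cite{T2}, and here the extra noise plays a role similar to that of the auxiliary noise in \cite[Section 6]{K1}. We measure the distance between the copies by a logarithm, as in Crippa and De Lellis \cite{CD} and Champagnat and Jabin \cite{CJ}. We bound its growth by the Fisher information of the pair in the direction of the common noise. For smooth systems, a relation between Lyapunov exponents and such Fisher information was found in \cite{BBP}, and it is used in \cite{LZ} to build a counterexample. The main new tool is Lemma \ref{pair}, which gives an inequality of this kind for rough coefficients.

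Our notation is as follows. Repeated indices are summed, $D$ is the gradient in the space variables, and $\sigma^k$ is the $k$th column of $\sigma$. The ball of radius $r$ centered at $x$ is $B_r(x)$, $B_r=B_r(0)$, $\fint$ is an average, and $M$ is the Hardy--Littlewood maximal operator. The spaces $L_p$ and $W^1_p$ are the usual ones. Constants called $N$ may change from line to line. Unless stated otherwise, they depend only on $d$ and on the number $\delta$ below.

\section{Main results}

Fix $\delta\in(0,1)$ and put $a=\sigma\sigma^*$. The following is in force everywhere.

\begin{assumption}
The eigenvalues of $a(t,x)$ lie in $[\delta,\delta^{-1}]$, and $\sigma(t,\cdot)\in W^1_{1,\loc}$ for each $t$.
\end{assumption}

For a locally integrable Borel $f$, Calder\'on's maximal function is
$$
f^\sharp(x)=\sup_{r>0}\frac1r\fint_{B_r(x)}|f(y)-f(x)|\,dy .
$$
Averaging over $B_{|x-y|}(x)$ gives, for all $x\neq y$,
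\begin{equation}\label{lip}
|f(x)-f(y)|\le N|x-y|\big(f^\sharp(x)+f^\sharp(y)\big).
\end{equation}
For $f\in W^1_{1,\loc}$ it is well known that
\begin{equation}\label{sharp}
N^{-1}|Df|\le f^\sharp\le NM|Df|\quad\text{(a.e.)}.
\end{equation}
Applying $\sharp$ in the variable $x$, we introduce the energy density
$$
\fe(t,x)=|b(t,x)|^2+\big(\sigma^\sharp(t,x)\big)^2 .
$$

\begin{definition}
A solution $x_t$ has \emph{finite energy on $[s,T]$} if $E\int_s^T\fe(t,x_t)\,dt<\infty$. It is \emph{$\varepsilon$-tame} if there is an integrable random variable $K$ such that, for each $s\in(0,T)$,
\begin{equation}\label{tame}
E\Big(\int_s^T\fe(t,x_t)\,dt\,\Big|\,\cF_0\Big)\le K+\varepsilon\log(T/s)\quad\text{(a.s.)}.
\end{equation}
\end{definition}

A solution with finite energy on $[0,T]$ is $0$-tame, however large the energy is.

\begin{theorem}\label{main}
There is $\varepsilon_0=\varepsilon_0(d,\delta)>0$ such that every $\varepsilon_0$-tame solution of \eqref{sde} is strong, and any two $\varepsilon_0$-tame solutions with the same $x_0$ and $w$ coincide.
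\end{theorem}

\begin{remark}
The number $\varepsilon_0$ cannot be taken large. The equation of \cite[Theorem 1.2]{LZ} has no strong solution, while for its weak solution $E\fe(t,x_t)$ is a constant times $1/t$. It is also essential that $b$ depends only on $(t,x_t)$, as Tsirelson's example \cite{T1} with a bounded path dependent drift shows.
\end{remark}

We turn to conditions on the coefficients. Let $\kappa\ge0$, $\theta\in[0,1)$, and let $c(t)\ge0$ be Borel. Consider the following inequalities, required for almost all $t$ and all $\phi\in W^1_2$:
\begin{gather}
\int(|b|^2+|D\sigma|^2)\phi^2\,dx\le\kappa\int|D\phi|^2\,dx+c(t)\int\phi^2\,dx,\label{F1}\\
\int\big(b^i-\tfrac12D_ja^{ij}\big)D_i(\phi^2)\,dx\le2\theta\int a^{ij}D_i\phi\,D_j\phi\,dx+c(t)\int\phi^2\,dx.\label{F2}
\end{gather}

\begin{theorem}\label{form}
(i) Let \eqref{F1} and \eqref{F2} hold with arbitrary $\kappa<\infty$, $\theta<1$, and $c\in L_1(0,T)$. Suppose that $x_0$ has a density $\rho_0$ with $\int\rho_0\log\rho_0\,dx<\infty$. Then \eqref{sde} has a strong solution with finite energy on $[0,T]$, and no other solution has finite energy on $[0,T]$. The same is true for Lebesgue almost every nonrandom $x_0$.

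(ii) There is $\kappa_0=\kappa_0(d,\delta)>0$ with the following property. Let \eqref{F1} hold with $\kappa\le\kappa_0$, and let
$$
\sup_{s\in(0,T)}\Big(\int_s^Tc\,dt-\kappa_0\log(T/s)\Big)<\infty.
$$
Then for every nonrandom $x_0$ equation \eqref{sde} has a strong solution with finite energy on $[s,T]$ for all $s>0$, and no other solution has this property.
\end{theorem}

\begin{remark}
By \cite[Lemma 3.5]{K1}, the Morrey conditions of \cite{K1} with any $q,q_0>2$ imply \eqref{F1} with constant $c$ and $\kappa=N(d,q,q_0)(\|b\|+\|D\sigma\|)^2$. So part (ii) contains the strong solvability theorem of \cite{K1}. The uniqueness classes are defined differently, but for small norms they single out the same solution. Indeed, the solution in \cite{K1} is a limit of solutions with mollified coefficients, to which the estimates of Section \ref{sform} apply. For integrable $c$, the existence in part (ii) is due to \cite{LZ}. We do not construct a flow, and we do not compare \eqref{F1} with Morrey conditions in $(t,x)$.

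Part (i) requires no smallness of $D\sigma$ or of the divergence-free part of $b$. For unit $\sigma$, condition \eqref{F1} with any $\kappa<1$ implies \eqref{F2} after enlarging $c$. In our normalization this is the range in which weak solutions are constructed in \cite{KS}.
\end{remark}

For additive noise the expectation can be dropped from the energy condition. This may be compared with \"Ust\"unel's entropy criterion \cite{U} for the invertibility of general adapted shifts.

\begin{theorem}\label{unit}
Let $d_1=d$, let $\sigma$ be the unit matrix, and let $x_0$ be nonrandom.

(i) Equation \eqref{sde} has at most one solution with $\int_0^T|b(t,x_t)|^2\,dt<\infty$ (a.s.), and such a solution is strong.

(ii) Such a solution exists for every $x_0$ if
\begin{equation}\label{pot}
\sup_{t,x}E\int_t^T|b(s,x+w_s-w_t)|^2\,ds<\infty.
\end{equation}

(iii) Such a solution exists for almost every $x_0$ if $b\in L_2((0,T)\times\bR^d)$ and $\dv b=0$.
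\end{theorem}

\begin{theorem}\label{counter}
Let $d_1=d\ge3$, let $\sigma$ be the unit matrix, and let $x_0=0$. There is a time independent $b$, supported in $B_1$ and satisfying
\begin{equation}\label{size}
|b(x)|\le N|x^3|^{-1/2}\big|\log|x^3|\big|^{1/2},
\end{equation}
for which \eqref{sde} has a weak solution but no strong solution.
\end{theorem}

\begin{remark}
For this drift and $q\in(1,2)$ we have $b\in L_q$ and
$$
r\Big(\fint_{B_r(x)}|b|^q\,dy\Big)^{1/q}\le N(d,q)\,r^{1-1/q}.
$$
Hence the Morrey norm $\|b\|$ of \cite{K1}, which involves only radii $r\le R_0$, is as small as we wish for small $R_0$. Thus the theorem of \cite{K1} holds for every $q>2$ and fails for every $q<2$. The case $q=2$ is not settled here. We also have $E\int_0^T|b(x_t)|^q\,dt<\infty$ for all $q<2$, so the square in Theorems \ref{main} and \ref{unit} cannot be replaced by a lower power.
\end{remark}

\section{Entropy of It\^o processes}

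We identify a law on $\bR^n$ with its density when it has one. For a law $\mu$ with finite second moment put
$$
H(\mu)=\int\mu\log\mu\,dx,\qquad I(\mu)=\int\frac{|D\mu|^2}{\mu}\,dx=4\int|D\sqrt\mu|^2\,dx .
$$
Both are $\infty$ if there is no density, and $I=\infty$ if $\sqrt\mu\notin W^1_2$. These functionals are convex, translation invariant, and lower semicontinuous under weak convergence with bounded second moments. Hence mollification does not increase them and recovers them in the limit. The Gaussian entropy bound and Stam's inequality \cite{S} state that, for any $x_*\in\bR^n$,
\begin{equation}\label{stam}
H(\mu)\ge-\frac n2\log\Big(\frac{2\pi e}{n}\int|x-x_*|^2\mu(dx)\Big),\qquad I(\mu)\ge2\pi en\,e^{2H(\mu)/n}.
\end{equation}

Suppose that $H(\mu_t)$ is locally absolutely continuous on $(t_0,t_1]$ and that its derivative is at most $-\nu I(\mu_t)+k(t)$, where $\nu>0$ and $k\ge0$ is integrable. Then $y=H(\mu_t)-\int_{t_0}^tk\,ds$ satisfies $(e^{-2y/n})'\ge4\pi e\nu$. Therefore
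\begin{equation}\label{smooth}
H(\mu_{t_1})\le-\frac n2\log(t_1-t_0)+N(n,\nu)+\int_{t_0}^{t_1}k\,dt .
\end{equation}

Results like the next one are classical for more regular diffusion matrices \cite{F,BRS}.

\begin{lemma}\label{entropy}
Let $z_t$, $t\in[t_0,t_1]$, be an It\^o process in $\bR^n$ with drift $B(t,z_t)$, diffusion matrix $A(t,z_t)$, and laws $\mu_t$. Assume that the eigenvalues of $A$ lie in $[\lambda,\lambda^{-1}]$, that $A(t,\cdot)\in W^1_{1,\loc}$, that $E|z_{t_0}|^2<\infty$, and that
$$
k(t):=E\big(|B|^2+(A^\sharp)^2\big)(t,z_t)
$$
is integrable. Then, with $N=N(n,\lambda)$,
\begin{equation}\label{e1}
H(\mu_{t_1})\le-\frac n2\log(t_1-t_0)+N+N\int_{t_0}^{t_1}k\,dt.
\end{equation}
If $t_0\le s<t\le t_1$ and $H(\mu_s)<\infty$, then
\begin{gather}
\int_s^tI(\mu_r)\,dr\le N\Big(H(\mu_s)-H(\mu_t)+\int_s^tk\,dr\Big),\label{e2}\\
H(\mu_t)-H(\mu_s)=\int_s^t\!\!\int\Big[\big(B^i-\tfrac12D_jA^{ij}\big)D_i\mu-\frac{A^{ij}D_i\mu D_j\mu}{2\mu}\Big]dx\,dr.\label{e3}
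\end{gather}
\end{lemma}

\begin{proof}
Let $\gamma$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$, and let $\gamma_\varepsilon(x)=\varepsilon^{-n}\gamma(x/\varepsilon)$. Put $\mu^\varepsilon_t(x)=E\gamma_\varepsilon(x-z_t)$. By It\^o's formula $\partial_t\mu^\varepsilon=-\dv J^\varepsilon$, where
$$
J^\varepsilon(x)=E\big[B(t,z_t)\gamma_\varepsilon(x-z_t)\big]-\tfrac12E\big[A(t,z_t)D\gamma_\varepsilon(x-z_t)\big].
$$
We have $|D\gamma|+|D^2\gamma|\le N\gamma$ and $\sup_tE|z_t|^2<\infty$. So, for fixed $\varepsilon$, the function $D\log\mu^\varepsilon$ is bounded, $\log\mu^\varepsilon$ grows at most linearly, and $(1+|x|)(|J^\varepsilon|+|\dv J^\varepsilon|)$ is integrable in $(t,x)$. This justifies the identity
\begin{equation}\label{e4}
\frac d{dt}H(\mu^\varepsilon_t)=\int J^\varepsilon\cdot\frac{D\mu^\varepsilon}{\mu^\varepsilon}\,dx .
\end{equation}

Let $A_\varepsilon(x)$ be the average of $A(t,\cdot)$ over $B_\varepsilon(x)$. Since $B_\varepsilon(x)\subset B_{\varepsilon+|x-z|}(z)$,
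$$
|A(z)-A_\varepsilon(x)|\le\varepsilon(1+|x-z|/\varepsilon)^{n+1}A^\sharp(z).
$$
Hence $J^\varepsilon=-\frac12A_\varepsilon D\mu^\varepsilon+R^\varepsilon$ with
$$
|R^\varepsilon(x)|\le NE\big[(|B|+A^\sharp)(t,z_t)\,(1+|x-z_t|/\varepsilon)^{n+1}\gamma_\varepsilon(x-z_t)\big].
$$
The Cauchy--Schwarz inequality gives $\int|R^\varepsilon|^2/\mu^\varepsilon\,dx\le Nk(t)$. Thus \eqref{e4} is at most $-(\lambda/4)I(\mu^\varepsilon_t)+Nk(t)$. Using \eqref{smooth} and letting $\varepsilon\downarrow0$, we obtain \eqref{e1} and \eqref{e2}.

Now for almost all $r\in(s,t)$ we have $\mu_r\in W^1_1$ and, by \eqref{sharp}, $|DA|\mu_r\in L_1$. The product rule shows that $J^\varepsilon=J*\gamma_\varepsilon$, where
$$
J^i=\big(B^i-\tfrac12D_jA^{ij}\big)\mu-\tfrac12A^{ij}D_j\mu .
$$
Let $G$ stand for either $J$ or $D\mu$. By the Cauchy--Schwarz inequality, the $L_2$-norm of $(G*\gamma_\varepsilon)/\sqrt{\mu^\varepsilon}$ is at most that of $G/\sqrt\mu$. The first function converges to the second almost everywhere on $\{\mu>0\}$, and hence in $L_2$. Since $\int|G|^2/\mu\,dx\le N(k+I(\mu))$, dominated convergence in time turns \eqref{e4} into \eqref{e3}.
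\end{proof}

\begin{lemma}\label{moment}
Let $h\le T$, and let $x_t$ solve \eqref{sde} on $[0,h]$. Suppose that $E\int_s^h|b(t,x_t)|^2\,dt\le K+\varepsilon\log(T/s)$ for $s\in(0,h)$, with constants $K,\varepsilon\ge0$. Then
$$
E\Big(\int_0^h|b(t,x_t)|\,dt\Big)^2+E\sup_{t\le h}|x_t-x_0|^2\le Nh\big(1+K+\varepsilon+\varepsilon\log(T/h)\big).
$$
\end{lemma}

\begin{proof}
For $j\ge1$, the integral of $|b(t,x_t)|$ over $(2^{-j}h,2^{1-j}h)$ has $L_2(\Omega)$-norm at most $(2^{-j}h)^{1/2}(K+\varepsilon\log(2^jT/h))^{1/2}$. Sum over $j$, and use Doob's inequality for the stochastic integral.
\end{proof}

\section{An estimate for densities of pairs}

In this section time is frozen. For $f$ on $\bR^d$ write $\bar f(x,y)=f(x)+f(y)$. For a probability density $\mu(x,y)$ on $\bR^{2d}$ set
$$
V_k\mu=\sigma^{ik}(x)D_{x^i}\mu+\sigma^{ik}(y)D_{y^i}\mu,\qquad I_\sigma(\mu)=\int\frac{|V\mu|^2}{\mu}\,dx\,dy,
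$$
where $|V\mu|^2=\sum_k|V_k\mu|^2$. The point of the next lemma is that its right-hand side contains $I_\sigma(\mu)$ rather than $I(\mu)$, and no derivative of $f$.

\begin{lemma}\label{pair}
Let $I(\mu)<\infty$, and let both marginals of $\mu$ equal $\rho$. Let $\psi\in C^1(\bR^d)$ be bounded with bounded gradient, and assume that $|z|\,|\psi(z)|+|z|^2|D\psi(z)|\le1$. Then for any $f\in L_2(\rho\,dx)$
\begin{multline}\label{pair1}
\Big|\int\big(f(x)-f(y)\big)\psi(x-y)\mu\,dx\,dy\Big|\\
\le N\Big(\int f^2\rho\,dx\Big)^{1/2}\Big(I_\sigma(\mu)+I(\rho)+\int(\sigma^\sharp)^2\rho\,dx\Big)^{1/2}.
\end{multline}
\end{lemma}

\begin{proof}
Put $g=\sigma^\sharp$, $v=\sqrt\rho$, and $k=v^\sharp/v$. We may assume that $\int g^2\rho\,dx<\infty$. By \eqref{sharp} and the maximal inequality,
$$
|Dv|/v\le Nk,\qquad\int k^2\rho\,dx\le NI(\rho).
$$
Both sides of \eqref{pair1} are continuous in $f\in L_2(\rho\,dx)$. So we may also assume that $f$ is bounded, has compact support, and vanishes where $v$ is very small or very large.

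{\em Step 1. Level sets of $v$.} Fix $\chi\in C_0^\infty((1/4,8))$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,4]$. Define
$$
f_j=fI_{2^j\le v<2^{j+1}},\qquad\chi_j=\chi(2^{-j}v),\qquad S_j=\{2^{j-2}<v<2^{j+3}\}.
$$
Only finitely many $f_j$ are nonzero. Each point lies in at most five of the sets $S_j$, and $|D\chi_j|\le NkI_{S_j}$. Since $f_j\chi_j=f_j$,
\begin{multline}\label{split}
f(x)-f(y)=\sum_j\big(f_j(x)-f_j(y)\big)\chi_j(x)\chi_j(y)\\
+\sum_jf_j(x)\big(1-\chi_j(y)\big)-\sum_jf_j(y)\big(1-\chi_j(x)\big).
\end{multline}
If a term of the last two sums is nonzero, then one of $v(x),v(y)$ is at least twice the other. In that case \eqref{lip} gives
$$
|\psi(x-y)|\le|x-y|^{-1}\le N\frac{v^\sharp(x)+v^\sharp(y)}{|v(x)-v(y)|}\le N\bar k(x,y).
$$
So these two sums contribute at most $N(\int f^2\rho\,dx)^{1/2}I(\rho)^{1/2}$ to the left-hand side of \eqref{pair1}.

{\em Step 2. Integration by parts along the $V_k$.} Let $F_j$ be the gradient of the Newtonian potential of $f_j$, so that $\dv F_j=f_j$. It is bounded, and $\|DF_j\|_{L_2}=\|f_j\|_{L_2}$. For $m_j=F_j^\sharp$ we get $\|m_j\|_{L_2}\le N\|f_j\|_{L_2}$. Therefore
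\begin{equation}\label{mj}
\sum_j\int_{S_j\times S_j}\bar m_j^2\,\mu\,dx\,dy\le N\sum_j4^j\|f_j\|^2_{L_2}\le N\int f^2\rho\,dx.
\end{equation}
Put $p(x)=\sigma^*(x)a^{-1}(x)$, and define
\begin{gather*}
\Theta=\big(F_j(x)-F_j(y)\big)\psi(x-y)\chi_j(x)\chi_j(y),\\
U=\big(\Theta,\,\sigma(y)p(x)\Theta\big)=(p(x)\Theta)^k\big(\sigma^k(x),\sigma^k(y)\big).
\end{gather*}
By \eqref{lip}, $|\Theta|\le N\bar m_jI_{S_j\times S_j}$. Hence the vector field $U$ on $\bR^{2d}$ satisfies
$$
|U\cdot D\mu|\le N\bar m_j|V\mu|\,I_{S_j\times S_j}.
$$

Write $\sigma(y)p(x)$ as the unit matrix plus $\Gamma=(\sigma(y)-\sigma(x))p(x)$. Then
$$
|\Gamma|\le N,\qquad|\Gamma|\le N|x-y|\bar g,\qquad|D_y\Gamma|\le Ng(y),
$$
and $\dv U=(\dv_x+\dv_y)\Theta+\dv_y(\Gamma\Theta)$. The operator $D_x+D_y$ annihilates $\psi(x-y)$, so
$$
\big|(\dv_x+\dv_y)\Theta-(f_j(x)-f_j(y))\psi(x-y)\chi_j(x)\chi_j(y)\big|\le N\bar m_j\bar kI_{S_j\times S_j}.
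$$
Moreover, $|D_y\Theta|\le N\bar m_j(|x-y|^{-1}+k(y))I_{S_j\times S_j}$. Together with the bounds on $\Gamma$ this yields
$$
|\dv_y(\Gamma\Theta)|\le N\bar m_j(\bar g+\bar k)I_{S_j\times S_j}.
$$

Each component of $U\mu$ is integrable. It is absolutely continuous on almost every line in the corresponding coordinate direction, and its derivative in that direction is integrable. Indeed, $F_j,\psi,D\psi,\sigma,p$ are bounded, $D\mu\in L_1$, and $m_jI_{S_j},g,k\in L_2(\rho\,dx)$. Thus $\int\dv(U\mu)\,dx\,dy=0$, and
\begin{multline*}
\Big|\int\big(f_j(x)-f_j(y)\big)\psi(x-y)\chi_j(x)\chi_j(y)\mu\,dx\,dy\Big|\\
\le N\int_{S_j\times S_j}\bar m_j\Big(\frac{|V\mu|}{\mu}+\bar g+\bar k\Big)\mu\,dx\,dy.
\end{multline*}
Sum over $j$ and apply the Cauchy--Schwarz inequality, \eqref{mj}, and the bounded overlap of the $S_j$. This bounds the contribution of the first sum in \eqref{split} as required.
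\end{proof}

\section{Solutions driven by close Wiener processes}\label{scouple}

We use the coupling of Yamada and Watanabe; see \cite[Section IV.1]{IW}. Given a solution $x$, let $Q(x_0,w;\cdot)$ be a regular conditional distribution of its path given $(x_0,w)$. On events determined by the path up to time $t$, it depends (a.s.) only on $x_0$ and on $w$ up to time $t$.

Let $w,w'$ be Wiener processes such that the pair $(w,w')$ has independent increments and is independent of $x_0$. Given $(x_0,w,w')$, draw $x$ and $x'$ independently from $Q(x_0,w;\cdot)$ and $Q(x_0,w';\cdot)$. Then the increments of $(w,w')$ are independent of the past of $(x,x',w,w')$. The processes $x$ and $x'$ solve \eqref{sde} with $w$ and $w'$ respectively, and they have the same law. When $w'=w$ we call $x'$ a \emph{conditionally independent copy} of $x$.

\begin{theorem}\label{copy}
Let $x_t$ be a solution such that, for some constants $K\ge0$ and $\varepsilon\in[0,1]$,
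$$
E\int_s^T\fe(t,x_t)\,dt\le K+\varepsilon\log(T/s),\qquad0<s<T.
$$
Then a conditionally independent copy $x'$ satisfies $P(x_T\ne x'_T)\le N_1\sqrt\varepsilon$, where $N_1=N_1(d,\delta)$.
\end{theorem}

\begin{proof}
Let $h<T\wedge(1/2)$ and $\Lambda=\log(1/h)$. Below $O(\cdot)$ and $o(\cdot)$ refer to $h\downarrow0$ and may depend on the solution. Let $\rho_t$ be the law of $x_t$, and put $e(t)=E\fe(t,x_t)$. Then
\begin{equation}\label{en}
\int_{h/2}^Te\,dt\le\varepsilon\Lambda+O(1).
\end{equation}
Set $r(t)=0$ for $t\le h$ and $r(t)=1-h$ for $t>h$. With an independent Wiener process $\tilde w$, define
$$
w^h_t=\int_0^tr\,dw_s+\int_0^t\sqrt{1-r^2}\,d\tilde w_s .
$$
Let $(x,x^h)$ be the above coupling for $(w,w^h)$, and let $\mu_t$ be the law of $(x_t,x^h_t)$. Both its marginals are $\rho_t$. By Lemma \ref{moment}, its second moments are bounded uniformly in $h$.

The pair has drift $B=(b(t,x),b(t,y))$ and diffusion matrix
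$$
A=r\,v_kv_k^*+(1-r)\begin{pmatrix}a(t,x)&0\\0&a(t,y)\end{pmatrix},\qquad v_k=\big(\sigma^k(t,x),\sigma^k(t,y)\big).
$$
This matrix is uniformly nondegenerate for each $h$, and $A^\sharp(x,y)\le N(\sigma^\sharp(x)+\sigma^\sharp(y))$. So Lemma \ref{entropy} applies on $[h/2,T]$.

{\em Step 1. Fisher information.} On $[h/2,h]$ the ellipticity constant of $A$ is $\delta$. Hence \eqref{e1} and \eqref{en} give $H(\mu_h)\le N\Lambda+O(1)$, and likewise for $H(\rho_h)$. By \eqref{stam}, $H(\mu_T)$ and $H(\rho_T)$ are bounded below uniformly in $h$. Applying \eqref{e2} to $x_t$, we get
\begin{equation}\label{I1}
\int_h^TI(\rho_t)\,dt\le N\Lambda+O(1).
\end{equation}

For the pair we use the identity \eqref{e3} on $[h,T]$. A direct computation gives
$$
B-\tfrac12\dv A=\big(\beta(x),\beta(y)\big)-\frac r2\big(\dv\sigma^k(x)+\dv\sigma^k(y)\big)v_k,
$$
where
$$
\beta^i=b^i-\frac r2\sigma^{jk}D_j\sigma^{ik}-\frac{1-r}2D_ja^{ij},\qquad|\beta|^2\le N\fe\quad\text{(a.e.)}.
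$$
Each component of the first term depends on only one of the two points. Therefore
$$
\int\big(\beta(x),\beta(y)\big)\cdot D\mu\,dx\,dy=2\int\beta\cdot D\rho\,dx\le N\big(e+I(\rho)\big).
$$
The second term contributes at most $Ne^{1/2}I_\sigma(\mu)^{1/2}$. The quadratic term in \eqref{e3} is at most $-(r/2)I_\sigma(\mu)$, and $r\ge1/2$. So the inner integral in \eqref{e3} is at most $N(e+I(\rho))-I_\sigma(\mu)/8$. Consequently,
\begin{equation}\label{I2}
\int_h^TI_\sigma(\mu_t)\,dt\le N\Lambda+O(1).
\end{equation}
The constant $N$ here does not see the degeneration of $A$ as $h\downarrow0$.

{\em Step 2. The distance between the copies.} Put $z_t=x_t-x^h_t$ and
$$
\varphi(z)=\tfrac12\log(1+|z|^2/h).
$$
Lemma \ref{moment} and Jensen's inequality give $E\varphi(z_h)=O(\log\Lambda)$. For $t>h$, the diffusion matrix of $z_t$ has trace at most $|\sigma(t,x_t)-\sigma(t,x^h_t)|^2+Nh$. Also $|D^2\varphi|\le N/(h+|z|^2)$. By It\^o's formula and \eqref{lip},
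$$
E\varphi(z_T)\le E\varphi(z_h)+\int_h^T\Big[E\big(b(t,x_t)-b(t,x^h_t)\big)\cdot D\varphi(z_t)+Ne+N\Big]dt .
$$
Apply Lemma \ref{pair} with $f=b^i(t,\cdot)$ and $\psi=D_i\varphi/N$. By \eqref{en}, \eqref{I1}, and \eqref{I2}, the first term in the brackets integrates to at most
$$
N\Big(\int_h^Te\,dt\Big)^{1/2}\Big(\int_h^T\big(I_\sigma(\mu_t)+I(\rho_t)+e\big)dt\Big)^{1/2}\le N\sqrt\varepsilon\,\Lambda+o(\Lambda).
$$
Thus $E\varphi(z_T)\le N\sqrt\varepsilon\Lambda+o(\Lambda)$. Since $\varphi(z)\ge\Lambda/2+\log\eta$ for $|z|>\eta$, we obtain, for every $\eta>0$,
\begin{equation}\label{close}
\limsup_{h\downarrow0}P(|x_T-x^h_T|>\eta)\le N_1\sqrt\varepsilon.
\end{equation}

{\em Step 3. The limit $h\downarrow0$.} For bounded continuous $f_1,f_2$ write $E(f_i(x_T)\mid x_0,w)=u_i(x_0,w)$. The pairs $(x_0,w^h)$ all have the law of $(x_0,w)$ and converge to it in probability. Approximating $u_2$ by continuous functionals, we see that $u_2(x_0,w^h)\to u_2(x_0,w)$ in $L_2(\Omega)$. Hence
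$$
Ef_1(x_T)f_2(x^h_T)=Eu_1(x_0,w)u_2(x_0,w^h)\to Ef_1(x_T)f_2(x'_T).
$$
So $(x_T,x^h_T)$ converges in law to $(x_T,x_T')$. Now \eqref{close} gives $P(|x_T-x'_T|>\eta)\le N_1\sqrt\varepsilon$, and we let $\eta\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $\varepsilon_0=1\wedge(3N_1)^{-2}$. Let $x$ and $y$ be $\varepsilon_0$-tame solutions with the same $x_0$ and $w$. Add to $\cF_0$ an independent fair coin. Let $u$ be $x$ or $y$ according to its outcome. Then $u$ is a solution as well.

{\em Step 1. Positive times.} Let $0<s<t\le T$. The solution $u$ has finite energy on $[s,t]$, and $E|u_s|^2<\infty$ by Lemma \ref{moment}. Apply Theorem \ref{copy} on this interval with $\varepsilon=0$. It shows that $u_t$ is (a.s.) a Borel function of $u_s$ and of the increments of $w$ on $[s,t]$. The same function serves for both outcomes of the coin. Therefore
\begin{equation}\label{stay}
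x_t=y_t\quad\text{(a.s.) on }\{x_s=y_s\}.
\end{equation}

{\em Step 2. The initial time.} For $n>1/T$ let $G_n=\{x_{1/n}\ne y_{1/n}\}$. By \eqref{stay} these events increase, up to null sets. Their union $G$ thus belongs to $\cF_{0+}=\cF_0$.

Suppose that $P(G)>0$. Under $P_G=P(\cdot\mid G)$ the process $w$ is still a Wiener process, and $x,y,u$ are still solutions. By \eqref{tame}, $u$ satisfies the assumption of Theorem \ref{copy} on $[0,1/n]$ with $\varepsilon=\varepsilon_0$. So a conditionally independent copy $u'$ differs from $u$ at time $1/n$ with probability at most $1/3$.

On the other hand, let $\pi$ be the conditional law of $u_{1/n}$ under $P_G$ given $(x_0,w)$. For every point $\xi$,
$$
I_{x_{1/n}=\xi}+I_{y_{1/n}=\xi}\le2-I_{G_n}.
$$
Hence no atom of $\pi$ has mass greater than $1-\frac12P_G(G_n\mid x_0,w)$. It follows that $u'_{1/n}\ne u_{1/n}$ with probability at least $\frac12P_G(G_n)$. This tends to $1/2$, a contradiction. So $P(G)=0$, and \eqref{stay} together with the continuity of paths gives $x=y$.

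{\em Step 3. Tame solutions are strong.} Let $x$ be $\varepsilon_0$-tame, and let $x'$ be a conditionally independent copy. Let $\cH_t$ and $\cG_t$ be generated by the paths up to time $t$ of $(x,w)$ and of $(x,x',w)$, respectively. The conditional law of $x'|_{[0,t]}$ given $(x,w)$ is $\cH_t$-measurable. Hence $E(\xi\mid\cG_t)=E(\xi\mid\cH_t)$ for every integrable function $\xi$ of $(x,w)$. Letting $t\downarrow0$, we get
$$
E(\xi\mid\cG_{0+})=E(\xi\mid\cH_{0+}).
$$
On the original space $\cH_{0+}\subset\cF_0$, so \eqref{tame} holds with $\cH_{0+}$ in place of $\cF_0$ and $E(K\mid\cH_{0+})$ in place of $K$. Thus $x$, and by symmetry $x'$, is $\varepsilon_0$-tame for the completion of $\{\cG_{t+}\}$.

By Step 2, $x=x'$. So $Q(x_0,w;\cdot)$ is (a.s.) a point mass, and $x=F(x_0,w)$ for a nonanticipating Borel map $F$. \qed

\medskip

The same $F$ gives a solution, with the same law, on every probability space carrying $x_0$ and $w$. So in the existence statements below it suffices to find tame weak solutions.

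\section{Proof of Theorem \ref{form}}\label{sform}

The first lemma is a version of a result of Maz'ya and Verbitsky \cite{MV}. We include a short proof.

\begin{lemma}\label{mv}
Let $f\geq0$, and let $\int f^2\phi^2\,dx\le\kappa\int|D\phi|^2\,dx+c\int\phi^2\,dx$ for all $\phi\in W^1_2$. Then the same holds for $Mf$ with $N\kappa$ and $Nc$ in place of $\kappa$ and $c$.
\end{lemma}

\begin{proof}
We may assume that $\kappa,c>0$. Testing with cutoff functions gives $\fint_{B_r(x)}f^2\,dy\le N(\kappa r^{-2}+c)$. So the averages of $f$ over balls with $r^2\ge\kappa/c$ are at most $N\sqrt c$. Let $p=1\vee\frac{2d}{d+2}<2$. For smaller $r$ and almost every $x$, the Sobolev--Poincar\'e inequality yields
\begin{align*}
|\phi(x)|\fint_{B_r(x)}f\,dy&\le M(f\phi)(x)+\frac{N\sqrt\kappa}r\Big(\fint_{B_r(x)}|\phi(y)-\phi(x)|^2\,dy\Big)^{1/2}\\
&\le M(f\phi)(x)+N\sqrt\kappa\,\big(M|D\phi|^p\big)^{1/p}(x).
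\end{align*}
It remains to use the boundedness of $M$ in $L_2$ and $L_{2/p}$.
\end{proof}

Take $\phi=\sqrt\rho$ and use \eqref{sharp}. We see that \eqref{F1} implies, for almost all $t$ and every probability density $\rho$,
\begin{equation}\label{eI}
\int\fe(t,x)\rho(x)\,dx\le N\big(\kappa I(\rho)+c(t)\big).
\end{equation}

\begin{lemma}\label{apriori}
Let \eqref{F1} and \eqref{F2} hold, and let $C_0=\int_{t_0}^Tc\,dt<\infty$. Let $x_t$, $t\in[t_0,T]$, be a solution with laws $\rho_t$, with finite energy on $[t_0,T]$, and with $E|x_{t_0}|^2<\infty$. Then:

(i) $H(\rho_t)\le-\frac d2\log(t-t_0)+N(d,\delta,\theta)+C_0$ for $t>t_0$.

(ii) If $H(\rho_{t_0})<\infty$, then $\sup_tH(\rho_t)$ and $\int_{t_0}^TI(\rho_t)\,dt$ are bounded above in terms of $d,\delta,\theta,\kappa,T,C_0,H(\rho_{t_0})$, and $E|x_{t_0}|^2$.

(iii) If $x_{t_0}$ is nonrandom, $\theta=1/2$, and $\kappa\le1$, then for $0<s<T-t_0$
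$$
\int_{t_0+s}^TI(\rho_t)\,dt\le N\big(1+C_0+\log(T/s)\big).
$$
\end{lemma}

\begin{proof}
By \eqref{e3} and by \eqref{F2} with $\phi=\sqrt{\rho_t}$,
\begin{equation}\label{dH}
\frac d{dt}H(\rho_t)\le-\frac{(1-\theta)\delta}2I(\rho_t)+c(t).
\end{equation}
So (i) follows from \eqref{smooth}.

In case (ii), \eqref{dH} bounds $H(\rho_t)$. Put $m=E|x_T|^2$, which is finite. By \eqref{dH} and \eqref{stam}, $\int_{t_0}^TI(\rho_t)\,dt\le C(1+\log(1+m))$, where $C$ depends only on the listed quantities. By the equation and \eqref{eI}, $m\le C(1+\int_{t_0}^TI(\rho_t)\,dt)$. These two inequalities bound both $m$ and the integral.

In case (iii), put $m=E|x_T-x_{t_0}|^2/T<\infty$. By (i), \eqref{dH}, and \eqref{stam},
$$
\int_{t_0+s}^TI(\rho_t)\,dt\le N\big(1+C_0+\log(T/s)+\log(1+m)\big).
$$
Then \eqref{eI} and Lemma \ref{moment} give $m\le N(1+C_0+\log(1+m))$. Hence $m\le N(1+C_0)$, which proves (iii).
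\end{proof}

Next we approximate. Let $a_n$ and $b_n$ be the convolutions in $x$ of $a$ and $b$ with a standard mollifier at scale $1/n$, and let $\sigma_n=\sqrt{a_n}$. In all cases that we consider, these coefficients are bounded and Lipschitz in $x$, with constants for $b_n$ that are integrable on $(0,T)$ and square integrable away from $t=0$. Let $x^n_t$ solve the corresponding equation, with a $d$-dimensional Wiener process and with the initial law of $x_0$. Denote its laws by $\rho^n_t$.

\begin{lemma}\label{compact}
Suppose that there is a constant $K$ such that, for all $s\in(0,T)$,
$$
\sup_nE\int_s^T|b_n(t,x^n_t)|^2\,dt\le K+K\log(T/s),\qquad\sup_n\sup_{t\ge s}H(\rho^n_t)<\infty.
$$
Then a subsequence of $x^n$ converges in law to a weak solution $x$ of \eqref{sde}. For all $s>0$ and Borel $f\ge0$,
$$
E\int_s^Tf(t,x_t)\,dt\le\sup_nE\int_s^Tf(t,x^n_t)\,dt .
$$
\end{lemma}

\begin{proof}
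By Lemma \ref{moment}, the drift terms are uniformly small near $t=0$ and the second moments are bounded. On $[s,T]$ the drift terms are bounded in $L_2(\Omega;W^1_2(s,T))$. So the laws are tight. By Skorokhod's theorem we may assume that $x^n\to x$ uniformly (a.s.).

The bounds on entropy and second moments make the $\rho^n$ uniformly integrable on $(s,T)\times\bR^d$. Thus they converge weakly in $L_1$ to the density of $x$. This proves the last assertion for bounded $f$, and then for all $f\ge0$ by monotone convergence. It also shows that, if $f_n$ are uniformly bounded and $f_n\to f$ (a.e.), then
$$
E\int_s^T|f_n(t,x^n_t)-f(t,x_t)|\,dt\to0.
$$
To see this, use Egorov's theorem and approximate $f$ in measure by continuous functions.

Apply this to $a_n$ and to the truncations of $b_n$ at level $L$. The truncation errors on $[s,T]$ are $O(1/L)$ in mean, uniformly in $n$, and the energy bound passes to $b$ by Fatou's lemma. Hence $x$ solves the martingale problem for $(a,b)$. It therefore solves \eqref{sde} on an extension of the probability space \cite[Section II.7]{IW}.
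\end{proof}

Averaging over translations of $\phi$ shows that $(\sigma_n,b_n)$ satisfy \eqref{F2} with the same $\theta$ and $c$, and \eqref{F1} with $N\kappa$ and $Nc$. So Lemma \ref{apriori} applies to $x^n$ uniformly in $n$.

{\em Proof of part (i).} By Lemma \ref{apriori}(ii) and \eqref{eI}, the assumptions of Lemma \ref{compact} hold and $\sup_nE\int_0^T\fe(t,x^n_t)\,dt<\infty$. We obtain a weak solution with finite energy on $[0,T]$, and Theorem \ref{main} finishes the proof for random $x_0$. Now take $x_0$ standard Gaussian and condition on it. This gives a weak solution with finite energy from almost every point, and Theorem \ref{main} applies again.

{\em Proof of part (ii).} If $\kappa$ is small in terms of $d$ and $\delta$, then \eqref{F1} and Young's inequality imply \eqref{F2} with $\theta=1/2$ and with $Nc$ in place of $c$.

Let $x$ be a solution with finite energy on $[s/2,T]$. Almost surely, the conditional law of $(x_t)_{t\geq s/2}$ given $\cF_{s/2}$ is the law of a solution that starts from a point and has finite energy. So Lemma \ref{apriori}(iii) and \eqref{eI} give
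\begin{equation}\label{cond}
\begin{split}
E\Big(\int_s^T\fe(t,x_t)\,dt\,\Big|\,\cF_{s/2}\Big)&\le N\kappa\log(T/s)+N+N\int_{s/2}^Tc\,dt\\
&\le K+N\kappa_0\log(T/s),
\end{split}
\end{equation}
where $K$ is a constant independent of $s$. Choose $\kappa_0$ so that also $N\kappa_0\le\varepsilon_0$. Then every solution that has finite energy on all $[s,T]$, $s>0$, is $\varepsilon_0$-tame.

The same argument proves \eqref{cond} for $\fe(t,x^n_t)$ and for $|b_n(t,x^n_t)|^2$, uniformly in $n$. Lemma \ref{apriori}(i) bounds $H(\rho^n_t)$ for $t\geq s$. So Lemma \ref{compact} provides a weak solution with finite energy on all $[s,T]$, $s>0$. Theorem \ref{main} gives the result. \qed

\section{Proof of Theorem \ref{unit}}

Here $\fe=|b|^2$. Let $P^0$ be the law of $x_0+w$, and let $\omega$ be the coordinate process.

{\em Part (ii).} By \eqref{pot} and the strong Markov property, $\int b(t,\omega_t)\,d\omega_t$ is a BMO martingale under $P^0$. Hence its quadratic variation has all moments, and its stochastic exponential is a martingale bounded in $L_p$ for some $p>1$ \cite[Theorems 2.3 and 3.1]{Ka}. Girsanov's theorem gives a weak solution whose law is equivalent to $P^0$. By H\"older's inequality it has finite energy on $[0,T]$. By Theorem \ref{main} it is strong.

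{\em Part (i).} Put
$$
v(t,x)=E\exp\Big(-\int_t^T|b(s,x+w_s-w_t)|^2\,ds\Big),\qquad b_{(n)}=bI_{v>1/n}.
$$
Along any path, $\int_t^T|b|^2\exp(-\int_s^T|b|^2\,dr)\,ds\le1$. By the Markov property,
$$
E\int_t^T(|b|^2v)(s,x+w_s-w_t)\,ds\le1.
$$
So $b_{(n)}$ satisfies \eqref{pot}. By the proof of (ii), there is a nonanticipating map $F_n$ such that
\begin{equation}\label{Fn}
\omega=F_n\Big(\omega-x_0-\int_0^\cdot b_{(n)}(s,\omega_s)\,ds\Big)\qquad P^0\text{-a.s.}
\end{equation}

Let $m_t$ be the continuous $P^0$-martingale with terminal value $\exp(-\int_0^T|b(s,\omega_s)|^2\,ds)$. Almost surely, $m_t\le v(t,\omega_t)$ for almost all $t$. On $\{m_T>0\}$ we have $\inf_tm_t>0$. Thus, for $P^0$-almost every $\omega$ with $\int_0^T|b(s,\omega_s)|^2\,ds<\infty$ and for all large $n$, we have $b_{(n)}(t,\omega_t)=b(t,\omega_t)$ for almost all $t$.

Now let $x$ be a solution as in (i). Its law is absolutely continuous with respect to $P^0$ \cite[Chapter 7]{LS}. So \eqref{Fn} shows that, almost surely, $x=F_n(w)$ for all large $n$. The maps $F_n$ do not depend on the solution. Hence $x$ is strong and unique.

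{\em Part (iii).} Let $x_0$ be standard Gaussian, and take $x^n$ from Section \ref{sform}. Since $\dv b_n=0$, the maximum principle gives $\rho^n_t\le1$. So Lemma \ref{compact} yields a weak solution with $E\int_0^T|b(t,x_t)|^2\,dt\le\|b\|_{L_2}^2$. Condition on $x_0$ and apply Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{counter}}

As in \cite{HR}, the drift is made of shears at many scales. Here the shears are placed in thin layers near the hyperplane $x^3=0$, and the local time of $x^3_t$ serves as a clock.

{\em Step 1. The drift.} Write $\hat x=(x^1,x^2)$. Fix a nonzero $\zeta\in C_0^\infty((1,2))$. For $j\ge j_0$, with $j_0$ to be chosen large, set
\begin{gather*}
h_j=2^{-j},\qquad\ell_j=4^{-j},\qquad\alpha_j=(j2^j)^{1/2},\\
\zeta_j(y)=\zeta(y/h_j),\qquad\Delta_j=(h_j,2h_j).
\end{gather*}
Let $e_j=(\cos\frac{\pi j}3,\sin\frac{\pi j}3)$, and let $n_j$ be $e_j$ rotated by $\pi/2$. We regard them as vectors in $\bR^d$ when needed. Take $\eta\in C_0^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and define
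$$
U_j(x)=\alpha_j\ell_j^2\zeta_j(x^3)\sin(e_j\cdot\hat x/\ell_j),\qquad u=\sum_jU_jn_j,\qquad b=-\frac\eta2\sum_j(\Delta U_j)n_j .
$$
The terms live in the disjoint layers $x^3\in\Delta_j$, where $|b|\le N\alpha_j$ and $|Du|\le N\alpha_j\ell_j$. So \eqref{size} holds, and $|Du|\le1/2$ if $j_0$ is large.

Since $b^3=0$, the third coordinate of any solution is $y_t:=w^3_t$. The partial sums defining $b$ are smooth, and they give solutions with this same third coordinate. Along any such process, the tail $j>J$ of the drift has time integral at most
$$
N\sum_{j>J}\alpha_j\int_0^TI_{\Delta_j}(y_t)\,dt,
$$
which tends to zero in mean as $J\to\infty$. So these solutions are tight, and any limit is a weak solution.

{\em Step 2. Two solutions.} Suppose that $x=F(w)$ is a strong solution. Let $\tilde w$ be $w$ with its first two coordinates replaced by independent Wiener processes. Let $w^s$ coincide with $\tilde w$ on $[0,s]$ and have the increments of $w$ afterwards. Put $x'=F(w^s)$. As in Step 3 of the proof of Theorem \ref{copy}, $x'\to x$ uniformly in probability as $s\downarrow0$.

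The first coordinate of $F(w)-F(\tilde w)$ is a continuous semimartingale with quadratic variation $2t$, so it spends no time at zero. Hence $\hat x_s\ne\hat x'_s$ (a.s.) for almost every $s$. We consider only such $s$. Set
$$
z_t=\hat x_t-\hat x'_t+u(x_t)-u(x'_t)\in\bR^2,
$$
so that $z_s\ne0$. For small $\varrho>0$, let $\tau$ be the minimum of $T$ and the first time $t\ge s$ at which $|z_t|\ge\varrho$ or one of $x_t,x'_t$ is outside $B_{1/2}$. We work on $[s,\tau]$.

In the $j$th layer $b$ is parallel to $n_j$, and $U_j$ is constant in that direction. So It\^o's formula, applied to the partial sums of $u$, shows that $z$ has no drift; this is Zvonkin's transformation \cite{Z}. When $y_t\in\Delta_j$ we have $e_j\cdot z=e_j\cdot(\hat x-\hat x')$. With
$$
\varphi_j=\frac{e_j\cdot(\hat x+\hat x')}{2\ell_j},\qquad\omega_j(z)=2\alpha_j\ell_j\sin\frac{e_j\cdot z}{2\ell_j},
$$
we then get $d\varphi_j=\ell_j^{-1}e_j\cdot d\hat w$ and
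\begin{equation}\label{dz}
dz=n_j\,\omega_j(z)\big(-\zeta_j(y)\sin\varphi_j\;e_j\cdot d\hat w+\ell_j\zeta_j'(y)\cos\varphi_j\,dw^3\big).
\end{equation}
Outside the layers $dz=0$. The variance rate in \eqref{dz} is $\omega_j^2m_j$, where
$$
m_j=\zeta_j^2\sin^2\varphi_j+\ell_j^2(\zeta_j')^2\cos^2\varphi_j=\zeta_j^2\sin^2\varphi_j+O(h_j^2).
$$

{\em Step 3. A Lyapunov function.} Let $\vartheta_j$ be the angle from $e_j$ to $z$. Define
\begin{gather*}
R_j(z)=\frac{\omega_j^2(z)}{2|z|^2}\Big(\frac14-\cos2\vartheta_j\Big),\qquad G_j(y)=-\int(v-y^+)^+\zeta_j^2(v)\,dv,\\
K_j=G_j(y)-\frac{\ell_j^2}4\zeta_j^2(y)\cos2\varphi_j,\qquad\Psi=-\log|z|+\sum_jK_jR_j(z).
\end{gather*}
We have $|\omega_j|\le\alpha_j(|z|\wedge2\ell_j)$, and
$$
|D^kR_j|\le N\alpha_j^2|z|^{-k}\ \ (k=0,1,2),\qquad|K_j|\le Nh_j^2,\qquad|G_j'|\le Nh_j.
$$
The sum $\sum_{j\ge j_0}\alpha_j^2h_j^2$ is small for large $j_0$. So we may assume that $|\Psi+\log|z||\le1$.

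Let $L_t$ be the local time of $y_t$ at zero, and let $c_0=\int\zeta^2\,dy$. By the It\^o--Tanaka formula,
\begin{equation}\label{dK}
dK_j=\big(-m_j+O(h_j^2)\big)I_{\Delta_j}(y)\,dt+\frac{c_0h_j}2\,dL+G_j'\,dw^3+I_{\Delta_j}(y)O(\ell_j)\cdot dw .
\end{equation}
While $z$ stays away from zero, the series for $\Psi$ can be differentiated term by term, because also $|R_j|\le N\alpha_j^2\ell_j^2|z|^{-2}$. For $y\in\Delta_i$ the $dt$-terms of $d\Psi$ are the following.

\begin{itemize}
\item[(a)] The second derivative of $-\log|z|$ in the direction $n_i$ is $-|z|^{-2}\cos2\vartheta_i$. So this function contributes $m_iR_i-\omega_i^2m_i/(8|z|^2)$.
\item[(b)] The terms $R_j\,dK_j$ contribute $-m_iR_i+O(\alpha_i^2h_i^2)$.
\item[(c)] The terms $K_j\,dR_j$ contribute at most $N\omega_i^2m_i|z|^{-2}\sum_j\alpha_j^2h_j^2$. For large $j_0$ this does not exceed $\omega_i^2m_i/(8|z|^2)$.
\item[(d)] The covariations of $K_j$ and $R_j$ vanish for $j>i$. We have $|DR_j|\,|\omega_i|\le N\alpha_j^2\alpha_i$ and $\ell_i|\zeta_i'|\le Nh_i$. So by \eqref{dz} and \eqref{dK} they contribute at most
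$$
N\alpha_i\Big(h_i\sum_{j\le i}\alpha_j^2h_j+\alpha_i^2\ell_i\Big)\le Ni^{5/2}2^{-i/2}.
$$
\end{itemize}
The sum of (a)--(d) is bounded above by a constant. We now fix $j_0$.

The coefficient of $dL$ in $d\Psi$ is $(c_0/2)\sum_jh_jR_j(z)$. Let $4^{-n-1}<|z|\le4^{-n}$ with $n$ large. The ratio $\omega_j^2/(\alpha_j^2|z|^2)$ equals $\cos^2\vartheta_j+O(16^{j-n})$ for $j\le n$, and it is $O(16^{n-j})$ for $j>n$. Also $\alpha_j^2h_j=j$, and
$$
\cos^2\vartheta\Big(\frac14-\cos2\vartheta\Big)=-\frac18-\frac38\cos2\vartheta-\frac14\cos4\vartheta .
$$
The sums of $\cos2\vartheta_j$ and of $\cos4\vartheta_j$ over three consecutive $j$ vanish. Therefore
$$
\sum_jh_jR_j(z)=-\frac{n^2}{32}+O(n).
$$
So there is $\nu>0$ such that, for all small $\varrho$ and until $z$ reaches zero,
\begin{equation}\label{lyap}
d\Psi\le N\,dt-\nu\Psi^2\,dL+d(\text{local martingale}),\qquad\Psi\ge|\log\varrho|-1\ge1 .
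\end{equation}

{\em Step 4. Conclusion.} By \eqref{lyap}, $\Psi_t+N(T-t)$ is a nonnegative local supermartingale. It cannot tend to infinity, so $z$ does not reach zero on $[s,\tau]$. Apply It\^o's formula to $-1/\Psi$, which is a bounded, increasing, concave function of $\Psi$. We get
$$
\nu E(L_\tau-L_s)\le\frac{1+NT}{|\log\varrho|-1}.
$$
Let $\tau_0$ be the minimum of $T$ and the exit time of $x$ from $B_{1/4}$. Since $x'\to x$, we have $P(\tau\ge\tau_0)\to1$ as $s\downarrow0$. By Fatou's lemma the same bound holds for $\nu EL_{\tau_0}$. Letting $\varrho\downarrow0$ gives $L_{\tau_0}=0$ (a.s.). This is impossible, because $\tau_0>0$ and $L_t>0$ for all $t>0$ (a.s.). Hence there is no strong solution. \qed

\begin{thebibliography}{99}

\bibitem{BBP} J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, \emph{A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations}, Invent. Math. 227 (2022).

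\bibitem{BRS} V.I. Bogachev, M. R\"ockner, and S.V. Shaposhnikov, \emph{Global regularity and bounds for solutions of parabolic equations for probability measures}, Theory Probab. Appl. 50 (2006).

\bibitem{BK} S.E. Boutiah and D. Kinzebulatov, \emph{Strong solutions of SDEs with critical discontinuities in diffusion coefficients}, arXiv:2608.28528.

\bibitem{CJ} N. Champagnat and P.-E. Jabin, \emph{Strong solutions to stochastic differential equations with rough coefficients}, Ann. Probab. 46 (2018).

\bibitem{CD} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008).

\bibitem{F} H. F\"ollmer, \emph{Time reversal on Wiener space}, in Lecture Notes in Math. 1158, Springer, 1986.

\bibitem{HR} E. Hess-Childs and K. Rowan, \emph{Sharp pathwise nonuniqueness for additive SDEs}, arXiv:2604.23883.

\bibitem{IW} N. Ikeda and S. Watanabe, \emph{Stochastic differential equations and diffusion processes}, 2nd ed., North-Holland, 1989.

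\bibitem{Ka} N. Kazamaki, \emph{Continuous exponential martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{KM} D. Kinzebulatov and K.R. Madou, \emph{Strong solutions of SDEs with singular (form-bounded) drift via R\"ockner--Zhao approach}, Stoch. Dyn. 24 (2024), arXiv:2306.04825.

\bibitem{KS} D. Kinzebulatov and Yu.A. Sem\"enov, \emph{Sharp solvability for singular SDEs}, Electron. J. Probab. 28 (2023).

\bibitem{K1} N.V. Krylov, \emph{On strong solutions of It\^o's equations with $D\sigma$ and $b$ in Morrey classes containing $L_d$}, arXiv:2111.13795.

\bibitem{K2} N.V. Krylov, \emph{On strong solutions of time inhomogeneous It\^o's equations with Morrey diffusion gradient and drift. A supercritical case}, arXiv:2211.03719.

\bibitem{K3} N.V. Krylov, \emph{Stochastic It\^o equations and parabolic second-order equations with singular drift}, arXiv:2605.03236.

\bibitem{LS} R.S. Liptser and A.N. Shiryaev, \emph{Statistics of random processes I}, 2nd ed., Springer, 2001.

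\bibitem{LZ} D. Luo and G. Zhao, \emph{Strong solvability and its failure for critical SDEs}, arXiv:2610.41128.

\bibitem{MV} V.G. Maz'ya and I.E. Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. 33 (1995).

\bibitem{RZ} M. R\"ockner and G. Zhao, \emph{SDEs with critical time dependent drifts: strong solutions}, arXiv:2103.05803.

\bibitem{S} A.J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control 2 (1959).

\bibitem{T1} B. Tsirelson, \emph{An example of a stochastic differential equation having no strong solution}, Theory Probab. Appl. 20 (1975).

\bibitem{T2} B. Tsirelson, \emph{Triple points: from non-Brownian filtrations to harmonic measures}, Geom. Funct. Anal. 7 (1997).

\bibitem{U} A.S. \"Ust\"unel, \emph{Entropy, invertibility and variational calculus of the adapted shifts on Wiener space}, arXiv:0903.3891.

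\bibitem{Z} A.K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR-Sb. 22 (1974).

\end{thebibliography}

\end{document}
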